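\documentclass{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{float}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Sn}{\mathbb{S}_n}
\newcommand{\Sk}{\mathbb{S}_k}
\newcommand{\Ot}[1]{\widetilde{\mathcal{O}}(#1)}

\title{Counting Permutation Patterns with Nearest Neighbours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of computing the \emph{$k$-profile} of a permutation $\pi\in\Sn$, that is, how many times each pattern of size $k$ occurs in $\pi$. Beniamini and Lavee solved it in $\Ot{n^2}$ time and space for $k\le 7$. Their proof rests on a computer verification that $5913$ vectors are linearly independent.

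Our first result is a short proof of their theorem that can be checked by hand. We classify occurrences by the bits at which their coordinates first differ, and count each class by deleting one point at a time. The threshold $7$ comes from a pigeonhole argument. The same proof gives $\Ot{n^{\lfloor k/4\rfloor+1}}$ time and $\Ot{n}$ space for every fixed $k$.

Our second result, obtained with the same tools, is an $\Ot{n^{5/3}}$-time algorithm for $k=5$.
\end{abstract}

\section{Introduction}

An occurrence of a pattern $\tau\in\Sk$ in a permutation $\pi\in\Sn$ is a choice of $k$ entries of $\pi$ that stand in the same relative order as the entries of $\tau$. For instance, the marked entries of $\mathtt{3\overline{4}1\overline{52}}$ are an occurrence of $\mathtt{231}$. The combinatorial study of patterns runs from the Erd\H{o}s--Szekeres theorem \cite{ES35} to the proof of the Stanley--Wilf conjecture by Marcus and Tardos \cite{MT04}.

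Algorithmically, deciding whether $\tau$ occurs in $\pi$ is NP-complete \cite{BBL98}, but takes only linear time once $k$ is fixed \cite{GM14}. No comparable bound is known for \emph{counting} the occurrences. Berendsohn, Kozma and Marx \cite{BKM21} count them in time $n^{k/4+o(k)}$, or in time $\mathcal{O}(n^{k/2+2})$ with polynomial space.

For small $k$, one usually asks for all $k!$ counts at once, a vector called the \emph{$k$-profile}. Even-Zohar and Leng \cite{EZL21} introduced corner-trees, and computed the $3$-profile in $\Ot{n}$ time\footnote{Throughout, $k$ is a constant, and $\Ot{\cdot}$ suppresses a power of $\log n$ that may depend on $k$.} and the $4$-profile in $\Ot{n^{3/2}}$ time. Dudek and Gawrychowski \cite{DG20} improved the latter bound, by proving the problem equivalent to counting $4$-cycles in sparse graphs.

Beniamini and Lavee \cite{BL25} generalised corner-trees to pattern-trees, and obtained $\Ot{n^2}$ time and space for all $k\le7$. Each pattern-tree evaluates a linear combination of pattern counts, and a computer enumeration shows that $5913$ suitable trees give an invertible system. A second enumeration, two special-purpose algorithms and a new data structure give them $\Ot{n^{7/4}}$ time for $k=5$. Ben-Eliezer and Even \cite{BE26} lowered this to $\mathcal{O}(n^{1.725})$, by supplying a faster data structure to the same framework. Diehl and Verri \cite{DV24} evaluate some further combinations of $5$-patterns in $\Ot{n^{5/3}}$ time. We know of no earlier proof of the quadratic bound for $k\le7$ that avoids the enumeration.

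\subsection{Our Contribution}

We prove the theorem of Beniamini and Lavee with no computer assistance and no linear algebra. The only algorithmic tools are sorting and binary search. The proof also reduces the space to near-linear, and applies to every $k$.

\begin{thm}\label{thm:main}
For every fixed $k\ge1$, the $k$-profile of $\pi\in\Sn$ can be computed deterministically in $\Ot{n^{\lfloor k/4\rfloor+1}}$ time and $\Ot{n}$ space. In particular, $\Ot{n^2}$ time and $\Ot{n}$ space suffice for all $k\le7$.
\end{thm}

Here is the argument for $k=7$. Measure the distance between two coordinates by the highest bit in which they differ. Prescribing all distances within an occurrence splits the count into poly-logarithmically many classes. Within a class, each point needs to be compared only with one nearest neighbour in $x$ and one in $y$. If these can be taken to be the same point, or if the location of one of them is known, then the point can be summed out in near-linear time.

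Suppose that no point has a common nearest neighbour in $x$ and $y$. Then every point has at least two nearest neighbours in total, and because $7$ is odd, some point has more. By averaging, some point is a nearest neighbour of three others. We try all $n$ locations for it, and remove it along with those three. Three points remain, and they take near-linear time.

The same method gives a stronger form of the second theorem of \cite{BL25}, which also improves on the bound of \cite{BE26}.

\begin{thm}\label{thm:five}
The $5$-profile of $\pi\in\Sn$ can be computed deterministically in $\Ot{n^{5/3}}$ time and $\Ot{n}$ space.
\end{thm}

Several ingredients have a history. The closest precedent for our classification is in \cite{DG20}, where a $4$-point occurrence is assigned to the smallest dyadic rectangle containing it; we record such information for every pair of points. A related dyadic reduction, for database joins, appears in \cite{ACKO22}. Summing out a point into the weight of another is the basic step of Yannakakis' algorithm for acyclic joins \cite{Yan81} and of corner-tree evaluation \cite{EZL21}, and the term \emph{ear} comes from the theory of such joins. Fixing some variables to make the rest easy is cutset conditioning \cite{Dec90}, which is used for patterns in \cite{BKM21}. The trade-off behind Theorem~\ref{thm:five} is in the spirit of the strip argument of \cite{EZL21} and the degree thresholds of \cite{AYZ97}. What we add is the nearest-neighbour analysis, in Lemmas~\ref{lem:pigeonhole} and~\ref{lem:structure}. No result of these papers is used in our proofs.

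\subsection{Paper Organization}

Section~\ref{sec:prelims} fixes notation and records two facts about binary expansions. Theorem~\ref{thm:main} is proved in Section~\ref{sec:templates}, and Theorem~\ref{thm:five} in Section~\ref{sec:five}. Section~\ref{sec:discussion} lists some remaining questions.

\section{Preliminaries}\label{sec:prelims}

\subsection{Permutations}

We identify $\pi\in\Sn$ with the point set $p(\pi)=\{(i,\pi(i)):1\le i\le n\}$, and denote the coordinates of a point $p$ by $p_x$ and $p_y$. For a planar set $S$, we write $S\cong\tau$ if some bijection from $S$ to $p(\tau)$ preserves both the horizontal and the vertical order. Then $\#\tau(\pi)$ is the number of subsets $S\subseteq p(\pi)$ with $S\cong\tau$, and the $k$-profile is $(\#\tau(\pi))_{\tau\in\Sk}$.

\subsection{Computational Model}

We work in the word-RAM, and $\pi$ is given as an array. A \emph{weight function} assigns to each point of $p(\pi)$ a non-negative integer of $\mathcal{O}(\log n)$ bits, and is also stored as an array.

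\subsection{Splits and Blocks}

Let $L=\lfloor\log_2n\rfloor+1$. All coordinates are $L$-bit integers, whose bits we number from $1$ (least significant) to $L$. The \emph{split} of two distinct integers $a,b$ is
\[
\delta(a,b)=\operatorname{sign}(a-b)\cdot h,\qquad\text{where $h$ is the highest bit in which $a$ and $b$ differ,}
\]
and we set $\delta(a,a)=0$. For points, we abbreviate $\delta_x(p,q)=\delta(p_x,q_x)$ and $\delta_y(p,q)=\delta(p_y,q_y)$.

\begin{lemma}\label{lem:three}
Let $a\ne b$ and $b\ne c$.
\begin{enumerate}
\item[(i)] If $|\delta(a,b)|\ne|\delta(b,c)|$, then $\delta(a,c)$ is whichever of $\delta(a,b),\delta(b,c)$ has the larger absolute value.
\item[(ii)] If $|\delta(a,b)|=|\delta(b,c)|$, then $|\delta(a,c)|<|\delta(a,b)|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h$ be the maximum of $|\delta(a,b)|$ and $|\delta(b,c)|$. All three numbers agree above bit $h$. In case (i), $b$ agrees at bit $h$ with exactly one of $a,c$, and may be substituted for that one in $\delta(a,c)$. In case (ii), both $a$ and $c$ differ from $b$ at bit $h$, so they agree with each other there.
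\end{proof}

An \emph{$h$-block} is a maximal set of integers that agree in bit $h$ and all higher bits. It is an interval of $2^{h-1}$ integers. Given $b$ and $d=\pm h$, the solutions $a$ of $\delta(a,b)=d$ form either the empty set or one $h$-block, namely the block of $b$ with bit $h$ flipped. This solution set depends only on $d$ and on the $h$-block of $b$.

\begin{proposition}\label{prop:cells}
Fix $g,h$ and a weight function. After $\Ot{n}$ preprocessing, the total weight inside any product of a $g$-block and an $h$-block can be found in $\Ot{1}$ time.
\end{proposition}
\begin{proof}
Sort the points by the pair of blocks containing them, store the total for each pair that appears, and answer queries by binary search.
\end{proof}

\section{Templates}\label{sec:templates}

This section proves Theorem~\ref{thm:main}. We first divide the occurrences of a pattern into classes, described by \emph{templates}. We then give three rules for deleting a point from a template, and show that fixing the location of one point always allows enough deletions.

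\subsection{Warmup: Inversions}

An occurrence of $\mathtt{21}$ is a pair of points $p,q$ with $\delta_x(p,q)=-g$ and $\delta_y(p,q)=h$, for some $1\le g,h\le L$. Once $g$, $h$ and $q$ are given, the admissible points $p$ are those in one product of blocks, and Proposition~\ref{prop:cells} counts them. Summing over $g$, $h$ and $q$ takes $\Ot{n}$ time. For longer patterns, we prescribe the splits of all pairs in the same way.

\subsection{Templates and Copies}

\begin{definition}[template]
A \emph{template} is a non-empty set $Q\subseteq\{0,\dots,2^L-1\}^2$ whose points have distinct $x$-coordinates and distinct $y$-coordinates. A map $\varphi$ on $Q$ \emph{preserves splits} if
\[
\delta_x(\varphi(q),\varphi(r))=\delta_x(q,r)\quad\text{and}\quad\delta_y(\varphi(q),\varphi(r))=\delta_y(q,r)\qquad\text{for all }q,r\in Q.
\]
A \emph{copy} of $Q$ is a split-preserving map $Q\to p(\pi)$, and $\#Q$ is the number of copies. Two templates are \emph{equivalent} if there is a split-preserving bijection between them.
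\end{definition}

Splits carry signs, so a split-preserving map is injective and preserves both orders. In particular, it is determined by its image.

\begin{lemma}\label{lem:list}
A list $\mathcal{Q}_k$ containing exactly one template from each equivalence class of $k$-point templates can be built in $\Ot{1}$ time. For every $\tau\in\Sk$,
\[
\#\tau(\pi)=\sum_{Q\in\mathcal{Q}_k,\ Q\cong\tau}\#Q.
\]
\end{lemma}
\begin{proof}
In a sorted list of distinct integers, the split of any two equals the split of some consecutive two. So the splits of a $k$-point template involve at most $2k-2$ bit positions. Setting all other bits of all coordinates to zero changes no split. Hence we meet every class by trying the at most $(L+1)^{2k-2}$ sets of positions, and the $\mathcal{O}(1)$ ways to fill them in. We keep one template from each class.

Every $k$-subset of $p(\pi)$ is itself a template. It is therefore the image of exactly one copy of exactly one $Q\in\mathcal{Q}_k$, and it has the same pattern as $Q$.
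\end{proof}

It remains to compute $\#Q$. To allow for induction, we give each $q\in Q$ a weight function $w_q$, and compute the \emph{weighted count}
\[
\#_wQ=\sum_{\varphi\text{ a copy of }Q}\ \prod_{q\in Q}w_q(\varphi(q)).
\]
When all weights are $1$, this is $\#Q$.

\subsection{Deleting a Point}

\begin{definition}[neighbours and ears]
Let $|Q|\ge2$ and $q\in Q$. Define $N_x(q)$ to be the set of all $r\in Q\setminus\{q\}$ that minimise $|\delta_x(q,r)|$, and define $N_y(q)$ likewise. The points of $N_x(q)\cup N_y(q)$ are the \emph{neighbours of $q$}. We call $q$ an \emph{ear} if $N_x(q)\cap N_y(q)\ne\emptyset$.
\end{definition}

Being a neighbour is not a symmetric relation. Note also that if $r\in N_x(q)$, then this remains true after other points are removed from $Q$, and similarly for $N_y$.

\begin{example}\label{ex:five}
The following template, written in binary, has pattern $\mathtt{51324}$. It has no ear, and $s$ is a neighbour of the three points $v$, $u$ and $q$.
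\[
\begin{array}{c|ccccc}
 & v & s & u & q & r\\ \hline
x & \mathtt{000} & \mathtt{001} & \mathtt{010} & \mathtt{100} & \mathtt{101}\\
y & \mathtt{110} & \mathtt{000} & \mathtt{100} & \mathtt{001} & \mathtt{101}\\
N_x & \{s\} & \{v\} & \{v,s\} & \{r\} & \{q\}\\
N_y & \{u,r\} & \{q\} & \{r\} & \{s\} & \{u\}
\end{array}
\]
\end{example}

To place a point correctly, it is enough to compare it with one neighbour along each axis.

\begin{lemma}\label{lem:extend}
Let $q\in Q$, $r\in N_x(q)$ and $s\in N_y(q)$. Let $\varphi$ be a copy of $Q\setminus\{q\}$, and let $p\in p(\pi)$. Setting $\varphi(q)=p$ gives a copy of $Q$ if and only if
\[
\delta_x(p,\varphi(r))=\delta_x(q,r)\qquad\text{and}\qquad\delta_y(p,\varphi(s))=\delta_y(q,s).
\]
\end{lemma}
\begin{proof}
Necessity is clear. For sufficiency, let $t\in Q\setminus\{q,r\}$. Since $|\delta_x(q,t)|\ge|\delta_x(q,r)|$, Lemma~\ref{lem:three}(ii) shows that $|\delta_x(q,r)|\ne|\delta_x(r,t)|$. By Lemma~\ref{lem:three}(i), these two splits determine $\delta_x(q,t)$. The triple $p,\varphi(r),\varphi(t)$ has the same two splits, so $\delta_x(p,\varphi(t))=\delta_x(q,t)$. The argument for $y$ is identical.
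\end{proof}

With $q,r,s$ as in the lemma, let $W_q(a,b)$ be the sum of $w_q(p)$ over all $p\in p(\pi)$ such that $\delta_x(p,a)=\delta_x(q,r)$ and $\delta_y(p,b)=\delta_y(q,s)$. By Proposition~\ref{prop:cells}, each value of $W_q$ is available in $\Ot{1}$ time, after $\Ot{n}$ preprocessing. Lemma~\ref{lem:extend} gives
\begin{equation}\label{eq:sumout}
\#_wQ=\sum_{\varphi\text{ a copy of }Q\setminus\{q\}}W_q(\varphi(r),\varphi(s))\prod_{t\ne q}w_t(\varphi(t)).
\end{equation}

Say that a point $r\in Q$ is \emph{pinned} to $a\in p(\pi)$ if $w_r$ vanishes everywhere except possibly at $a$. To \emph{delete} $q$ is to compute weights $w'$ for $Q\setminus\{q\}$ such that $\#_{w'}(Q\setminus\{q\})=\#_wQ$.

\begin{lemma}\label{lem:delete}
Let $|Q|\ge2$. A point $q\in Q$ can be deleted in $\Ot{n}$ time in each of the following cases:
\[
\text{(a) $q$ is an ear;}\qquad\text{(b) $q$ has a pinned neighbour;}\qquad\text{(c) $q$ is pinned.}
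\]
All other pinned points remain pinned.
\end{lemma}
\begin{proof}
(a) Take $r=s$ in \eqref{eq:sumout}, and multiply each $w_r(a)$ by $W_q(a,a)$.

(b) By symmetry, suppose that $r\in N_x(q)$ is pinned to $a$, and choose any $s\in N_y(q)$. Only terms with $\varphi(r)=a$ contribute to \eqref{eq:sumout}, so we multiply each $w_s(b)$ by $W_q(a,b)$.

(c) Let $q$ be pinned to $a$. For every $t\ne q$, set $w_t(b)$ to zero unless $\delta_x(b,a)=\delta_x(t,q)$ and $\delta_y(b,a)=\delta_y(t,q)$. Then multiply one of the remaining weight functions by $w_q(a)$.

In all three cases, weights that were zero stay zero.
\end{proof}

\subsection{\texorpdfstring{$\Ot{n^{\lfloor k/4\rfloor+1}}$ Algorithm for the $k$-Profile}{Algorithm for the k-Profile}}

Ears can be deleted at once. When there are none, the next lemma tells us which point to pin.

\begin{lemma}\label{lem:pigeonhole}
Let $Q$ be a template with $k\ge2$ points and no ear. Put $m=2$ if $k$ is even, and $m=3$ if $k$ is odd. Then some point of $Q$ is a neighbour of at least $m$ other points. In particular, $k\ge4$.
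\end{lemma}
\begin{proof}
As there is no ear, the number of pairs $(q,r)$ in which $r$ is a neighbour of $q$ is
\[
\sum_{q\in Q}\big(|N_x(q)|+|N_y(q)|\big)\ \ge\ 2k.
\]
We claim that the inequality is strict for odd $k$. Suppose that $N_x(q)=\{r\}$. Every third point $t$ has $|\delta_x(q,t)|>|\delta_x(r,q)|$, so $\delta_x(r,t)=\delta_x(q,t)$ by Lemma~\ref{lem:three}(i). It follows that $N_x(r)=\{q\}$. Thus, if every set $N_x(q)$ is a singleton, then $Q$ is partitioned into pairs and $k$ is even.

Averaging over $r$ now gives the required point. Its existence forces $k\ge m+1$, which excludes $k=2$ and $k=3$.
\end{proof}

\begin{algorithm}[H]
\caption{Weighted Count of a Template}\label{alg:count}
\smallskip
\textbf{Input:} A permutation $\pi\in\Sn$, a template $Q$, and weight functions $(w_q)_{q\in Q}$.
\begin{enumerate}
\item If $Q=\{q\}$, return the sum of all values of $w_q$.
\item If $Q$ has an ear, delete it and recurse.
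\item Otherwise, use Lemma~\ref{lem:pigeonhole} to choose a point $r$ that is a neighbour of $q_1,\dots,q_m$. For each $a\in p(\pi)$, starting afresh from the input weights:
\begin{enumerate}
\item Pin $r$ to $a$, by setting all other values of $w_r$ to zero.
\item Delete $q_1,\dots,q_m$, then delete $r$, and recurse.
\end{enumerate}
Return the sum of the $n$ answers.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:count}
For a template with $k$ points, Algorithm~\ref{alg:count} computes $\#_wQ$ in $\Ot{n^{\lfloor k/4\rfloor+1}}$ time and $\Ot{n}$ space.
\end{theorem}
\begin{proof}
We use induction on $k$. Step 1 is immediate. Step 2 costs $\Ot{n}$ by Lemma~\ref{lem:delete}(a), followed by one call on $k-1$ points.

Step 3 partitions the copies of $Q$ according to the image of $r$. While $q_1,\dots,q_m$ are being deleted, $r$ remains pinned and remains a neighbour of those still present. So Lemma~\ref{lem:delete}(b) applies to each of them, and Lemma~\ref{lem:delete}(c) then applies to $r$. This step is reached only when $k\ge4$. It leaves $k'=k-3$ points if $k$ is even, and $k'=k-4$ points if $k$ is odd. In both cases $k'\ge1$ and $\lfloor k'/4\rfloor=\lfloor k/4\rfloor-1$. The total cost is therefore $n\cdot\Ot{n+n^{\lfloor k/4\rfloor}}=\Ot{n^{\lfloor k/4\rfloor+1}}$.

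A deletion multiplies a weight by a sum of at most $n$ weights, and each branch of the recursion makes fewer than $k$ deletions. Hence all numbers have $\mathcal{O}(\log n)$ bits. The recursion has depth at most $k$, and each level stores $\mathcal{O}(k)$ arrays of length $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:count} with unit weights on each of the $\Ot{1}$ templates in $\mathcal{Q}_k$, and add up the answers as in Lemma~\ref{lem:list}.
\end{proof}

\section{\texorpdfstring{$\Ot{n^{5/3}}$ Algorithm for the $5$-Profile}{Algorithm for the 5-Profile}}\label{sec:five}

For $k=5$, Algorithm~\ref{alg:count} is quadratic only because it may pin a point. We avoid this by using the \emph{sizes} of the splits. If neighbours are close together, there are few ways to place them. If they are far apart, it suffices to know a point's block in place of its exact location.

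\subsection{Small Templates without Ears}

\begin{lemma}\label{lem:structure}
A template $Q$ with four or five points and no ear contains distinct points $q,r,s$ such that:
\begin{enumerate}
\item[(i)] $q\in N_x(r)$ and $q\in N_y(s)$.
\item[(ii)] Every other point $t$ has $s\in N_x(t)$ and $r\in N_y(t)$.
\item[(iii)] If $|Q|=5$, then both $Q\setminus\{r\}$ and $Q\setminus\{s\}$ have an ear.
\end{enumerate}
\end{lemma}
\begin{proof}
Divide $Q$ into two \emph{$x$-parts}, according to the highest bit on which its $x$-coordinates are not all equal. The value of $|\delta_x|$ is constant across the parts, and smaller within each part. A point alone in its part would have all other points in $N_x$, and so would be an ear. Hence the parts have sizes $2,2$ or $2,3$.

Call two points an \emph{$x$-pair} if each is the only member of the other's $N_x$. A part of size two is an $x$-pair. A part of size three divides, in the same manner, into an $x$-pair and one more point, whose $N_x$ is that pair. So there are exactly two $x$-pairs, and likewise two $y$-pairs. No $x$-pair is a $y$-pair, as there is no ear. These four pairs are the edges of a union of two matchings on at most five vertices. They therefore form an alternating $4$-cycle, or an alternating path on five vertices.

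Suppose they form a cycle. A fifth point would have an $x$-pair as its $N_x$ and a $y$-pair as its $N_y$. These intersect, so it would be an ear. Thus $|Q|=4$, and we name the points so that the $x$-pairs are $qr,su$ and the $y$-pairs are $qs,ru$. Then (i) and (ii) hold.

Suppose they form a path. Name it $v,s,q,r,u$, with $x$-pairs $vs,qr$ and $y$-pairs $sq,ru$, as in Example~\ref{ex:five}. The set $N_x(u)$ is an $x$-pair that avoids $r\in N_y(u)$, so $N_x(u)=\{v,s\}$. Symmetrically, $N_y(v)=\{r,u\}$. This gives (i) and (ii). Removing $r$ shrinks the $y$-part $\{r,u,v\}$ to $\{u,v\}$, after which $v\in N_x(u)\cap N_y(u)$. Symmetrically, removing $s$ makes $v$ an ear.
\end{proof}

\subsection{\texorpdfstring{Algorithm for the $5$-Profile}{Algorithm for the 5-Profile}}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
By Lemma~\ref{lem:list}, it suffices to compute $\#_wQ$ for templates with at most five points. Delete ears for as long as possible. If one point remains, we are done. Otherwise four or five remain, by Lemma~\ref{lem:pigeonhole}. Take $q,r,s$ from Lemma~\ref{lem:structure}, and put $g=|\delta_x(q,r)|$ and $h=|\delta_y(q,s)|$.

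\paragraph{Both $2^g$ and $2^h$ are at most $n^{1/3}$.}
We enumerate the copies $\varphi$ of $\{q,r,s\}$. There are $n$ choices for $\varphi(q)$. Each confines $\varphi(r)_x$ to one $g$-block and $\varphi(s)_y$ to one $h$-block. A point of a permutation is determined by either coordinate, so there are at most $n\cdot2^g\cdot2^h\le n^{5/3}$ candidates to check. By property (ii) and Lemma~\ref{lem:extend}, the admissible images of each further point depend only on $\varphi(s)$ and $\varphi(r)$. Hence
\[
\#_wQ=\sum_{\varphi\text{ a copy of }\{q,r,s\}}w_q(\varphi(q))\,w_r(\varphi(r))\,w_s(\varphi(s))\prod_{t\in Q\setminus\{q,r,s\}}W_t(\varphi(s),\varphi(r)),
\]
and each term is evaluated in $\Ot{1}$ time.

\paragraph{One of $2^g$ and $2^h$ exceeds $n^{1/3}$.}
By symmetry, assume that $2^g>n^{1/3}$, so that there are $\mathcal{O}(n^{2/3})$ $g$-blocks. Partition the copies of $Q$ according to the $g$-block containing $\varphi(q)_x$. To handle one block, set $w_q$ to zero at all points whose $x$-coordinate lies outside it.

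By property (i), we may define $W_r$ using $q\in N_x(r)$. Then $W_r(a,b)$ depends on $a$ only through the $g$-block of $a_x$, which is now fixed. So the proof of Lemma~\ref{lem:delete}(b) deletes $r$, exactly as if $q$ were pinned. If four points remain, property (iii) lets us delete an ear. We are left with three points, which take $\Ot{n}$ time by Theorem~\ref{thm:count}. Over all blocks, the cost is $\Ot{n^{5/3}}$.

\medskip\noindent
In both cases, only $\mathcal{O}(1)$ arrays of length $n$ are stored at any time.
\end{proof}

\section{Discussion}\label{sec:discussion}

We close with four questions.

\begin{enumerate}
\item \textbf{The $8$-profile.} Step 3 of Algorithm~\ref{alg:count} reduces eight or nine points to five. Finishing with the algorithm of Section~\ref{sec:five} gives the $8$- and $9$-profiles in $\Ot{n^{8/3}}$ time. Is quadratic time possible for $k=8$? Our argument stops at $7$ because eight points can be perfectly paired along both axes, and then each is a neighbour of only two others.

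\item \textbf{The $6$- and $7$-profiles.} Beniamini and Lavee ask whether the $6$-profile can be computed in sub-quadratic time. Does the trade-off of Section~\ref{sec:five} extend to templates with six or seven points?

\item \textbf{The rank of pattern-trees.} Theorem~\ref{thm:main} gives time $\Ot{n^s}$ for $k\le4s-1$. For $s=1$ and $s=2$, these are exactly the ranges in which pattern-trees of maximum size $s$ were found to have full rank \cite{EZL21,BL25}. Our proof bypasses those rank statements, and does not establish them. Does full rank hold up to $k=4s-1$ for every $s$?

\item \textbf{Logarithmic factors.} We use $\mathcal{O}(\log^{2k-2}n)$ templates, a larger overhead than that of corner-trees for $k\le3$. How much of it can be saved by treating several templates together?
\end{enumerate}

\begin{thebibliography}{ACKO22}

\bibitem[ACKO22]{ACKO22}
Mahmoud Abo Khamis, George Chichirim, Antonia Kormpa, and Dan Olteanu.
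The complexity of Boolean conjunctive queries with intersection joins.
In \emph{PODS}, 2022. arXiv:2106.13342.

\bibitem[AYZ97]{AYZ97}
Noga Alon, Raphael Yuster, and Uri Zwick.
Finding and counting given length cycles.
\emph{Algorithmica}, 17(3):209--223, 1997.

\bibitem[BBL98]{BBL98}
Prosenjit Bose, Jonathan F. Buss, and Anna Lubiw.
Pattern matching for permutations.
\emph{Information Processing Letters}, 65(5):277--283, 1998.

\bibitem[BE26]{BE26}
Omri Ben-Eliezer and Tomer Even.
Range queries for permutation pattern matching: separations, equivalences, and applications.
arXiv:2610.25467, 2026.

\bibitem[BKM21]{BKM21}
Benjamin Aram Berendsohn, L\'aszl\'o Kozma, and D\'aniel Marx.
Finding and counting permutations via CSPs.
\emph{Algorithmica}, 83:2552--2577, 2021.

\bibitem[BL25]{BL25}
Gal Beniamini and Nir Lavee.
Counting permutation patterns with multidimensional trees.
In \emph{ICALP}, LIPIcs 334, article 24, 2025. arXiv:2407.04971.

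\bibitem[Dec90]{Dec90}
Rina Dechter.
Enhancement schemes for constraint processing: backjumping, learning, and cutset decomposition.
\emph{Artificial Intelligence}, 41(3):273--312, 1990.

\bibitem[DG20]{DG20}
Bart{\l}omiej Dudek and Pawe{\l} Gawrychowski.
Counting 4-patterns in permutations is equivalent to counting 4-cycles in graphs.
In \emph{ISAAC}, LIPIcs 181, article 23, 2020.

\bibitem[DV24]{DV24}
Joscha Diehl and Emanuele Verri.
Efficient counting of permutation patterns via double posets.
arXiv:2408.08293, 2024.

\bibitem[ES35]{ES35}
Paul Erd\H{o}s and George Szekeres.
A combinatorial problem in geometry.
\emph{Compositio Mathematica}, 2:463--470, 1935.

\bibitem[EZL21]{EZL21}
Chaim Even-Zohar and Calvin Leng.
Counting small permutation patterns.
In \emph{SODA}, pages 2288--2302, 2021.

\bibitem[GM14]{GM14}
Sylvain Guillemot and D\'aniel Marx.
Finding small patterns in permutations in linear time.
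In \emph{SODA}, pages 82--101, 2014.

\bibitem[MT04]{MT04}
Adam Marcus and G\'abor Tardos.
Excluded permutation matrices and the Stanley--Wilf conjecture.
\emph{Journal of Combinatorial Theory, Series A}, 107(1):153--160, 2004.

\bibitem[Yan81]{Yan81}
Mihalis Yannakakis.
Algorithms for acyclic database schemes.
In \emph{VLDB}, pages 82--94, 1981.

\end{thebibliography}
\end{document}
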